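\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\pp}{\mathsf p}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Local asymptotic normality for discretely observed McKean--Vlasov diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $N$ independent copies of a $d$-dimensional McKean--Vlasov diffusion on a grid of mesh $\Delta_n$. Heidari and Podolskij proved local asymptotic normality (LAN) for bounded, twice differentiable coefficients and a diffusion matrix that does not depend on the law. We prove it for measurable drifts of linear growth and law-dependent, uniformly elliptic diffusion matrices, with no relation between $N$ and $\Delta_n$. For $d\le2$ the diffusion matrix need only be measurable in space. For $d\ge3$ vanishing mean oscillation suffices, and a counterexample shows that measurability does not. When the diffusion matrix depends on the law, drift parameters can have the fast rate $\sqrt{N/\Delta_n}$. The proof rests on holomorphic dependence of the transition density on the coefficients.
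\end{abstract}

\section{Introduction}

McKean--Vlasov equations describe a typical member of a large interacting population. Many natural examples have irregular coefficients: rank-based interactions and threshold effects give discontinuities, and linear attraction gives an unbounded drift. We consider independent processes
\begin{equation}\label{model}
dX^i_t=b_\theta(X^i_t,\mu^\theta_t)\,dt+a_\theta(X^i_t,\mu^\theta_t)\,dW^i_t,\qquad X_0^i\sim\mu_0,\quad i=1,\dots,N,\quad t\in[0,T],
\end{equation}
in $\R^d$, where $\mu_t^\theta$ is the law of $X^i_t$. The parameter ranges over a bounded open convex set $\Theta\subset\R^m$, and $c_\theta=a_\theta a_\theta^\top$. The data are the values $X^i_{t_k}$ at $t_k=k\Delta_n$, $0\le k\le n$, with $\Delta_n=T/n$. Their law is denoted by $\P^\theta$. The horizon is fixed and $n,N\to\infty$ in an arbitrary way. The model is LAN at $\theta^0$ if, for suitable rate matrices $r_{n,N}$ and every $w\in\R^m$,
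\[
\log\frac{d\P^{\theta^0+r_{n,N}^{-1}w}}{d\P^{\theta^0}}=w^\top\mathcal Z_{n,N}-\frac12w^\top\Sigma w+o_{\P^{\theta^0}}(1),\qquad \mathcal Z_{n,N}\Rightarrow\mathcal N(0,\Sigma).
\]
For invertible $\Sigma$ this expansion gives the convolution and local minimax bounds \cite{LY}.

The closest earlier result is that of Heidari and Podolskij \cite{HP}. They prove LAN for coefficients $b_{\theta_1}(x,\mu)$ and $a_{\theta_2}(x)$ that are bounded and twice differentiable in $x$, and for $\mu_0$ dominated by a Gaussian law. The rates are $\sqrt N$ for $\theta_1$ and $\sqrt{N/\Delta_n}$ for $\theta_2$. They follow Gobet \cite{G1,G2}, whose Malliavin representation of the score differentiates the stochastic flow. Fukasawa and Ogihara \cite{FO} combine Malliavin calculus with Jeganathan's $L^2$ regularity condition \cite{J}, and Wang \cite{W} uses PDE arguments for a nonparametric drift observed at low frequency. For interacting particles, which we do not treat, see \cite{DH,NPK} for LAN and \cite{AHPP} for contrast estimation.

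We extend the theorem of \cite{HP} as follows.
\begin{itemize}
\item LAN holds with no continuity in space (Theorem \ref{main}). The drift and its interaction kernel may be measurable and unbounded, and $\mu_0$ need not have a density. The diffusion matrix is measurable if $d\le2$ and has vanishing mean oscillation if $d\ge3$.
\item The diffusion matrix may depend on the law. The rates are then decided by the effect of the parameter on $c_\theta(x,\mu^\theta_t)$, wherever it appears in the equation.
\item The dimensional threshold is exact. For every $d\ge3$, LAN at these rates fails for a well-posed model $c+\theta h$ with measurable $c,h$ and no drift (Theorem \ref{counter}).
\end{itemize}
We also correct the diffusion information of \cite{HP} for non-commuting matrices (Remark \ref{remHP}).

The main difficulty is that $N$ may be arbitrarily large compared with $n$. An approximation of the transition density is therefore not enough, and its derivative in the coefficients must be controlled. We show that the density is a holomorphic $L^1$-valued function of the coefficients, uniformly in the time step. Positivity turns this into a Hellinger bound, and Vitali's theorem turns a local limit theorem at Lebesgue points into convergence of scores. We borrow uniformly local resolvent estimates from the Masuda--Stewart method \cite{St}, the parametrix in time from Sobolevskii and Tanabe \cite{T}, and the passage to square roots from Glaeser \cite{Gl} and Uglanov (see \cite{Bo}). The counterexample uses laminates, as do the counterexamples to $L^1$ estimates in \cite{CFM}. Related phenomena for $d\ge3$ are the failure of weak uniqueness \cite{Na,Sa} and of Sobolev estimates \cite{LST}.

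Section \ref{s2} contains the assumptions and the classical facts that we use. The results are stated in Section \ref{s3} and proved in Section \ref{s4}.

\section{Notation and assumptions}\label{s2}

\subsection{Notation}

Constants $C$ may change between occurrences and never depend on $n$ or $N$. Vectors and matrices carry the Euclidean norm. We write $A:A'=\sum A_{ij}A'_{ij}$ and $\wt x=1+|x|$, and $U_r(x)$ is the open ball of radius $r$ about $x$. Let $\mathcal P$ be the set of laws on $\R^d$ with finite moments of all orders. For a signed measure put $\|\nu\|_{(q)}=\int\wt y^q|\nu|(dy)$. The Hellinger distance $H(P,Q)$ is the $L^2$ distance between the square roots of the densities. It satisfies
\begin{equation}\label{CS}
\int|f|\,d|P-Q|\le H(P,Q)\big(\|f\|_{L^2(P)}+\|f\|_{L^2(Q)}\big).
\end{equation}

Fix $\Lambda\ge1$ and a nondecreasing function $\omega$ with $\omega(0+)=0$. The class $\cC$ consists of the Borel symmetric matrix fields $c$ on $\R^d$ with $\Lambda^{-1}I\le c\le\Lambda I$ which, \emph{if $d\ge3$}, also satisfy
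\begin{equation}\label{vmo}
\frac1{|U|^2}\int_U\int_U|c(x)-c(y)|\,dx\,dy\le\omega(r)\qquad\text{for every ball $U$ of radius }r.
\end{equation}
It is convex and invariant under $c\mapsto c(x+r\,\cdot)$ for $0<r\le1$.

Let $p>d$ be the exponent in (F1) below. Put $\kappa=d/(2p)$ and fix $\alpha\in(\kappa,1/2)$. For an interval $J\subset[0,T]$ set
\[
|f|_{q,J}=\sup_{t\in J,\,x}\frac{|f(t,x)|}{\wt x^q},\qquad
|f|_{q,\alpha,J}=|f|_{q,J}+\sup_{s\ne t\in J,\,x}\frac{|f(t,x)-f(s,x)|}{\wt x^q|t-s|^\alpha}.
\]
For a pair $\eta=(\beta,h)$ of a Borel vector field and a Borel symmetric matrix field, set
\[
\|\eta\|_{q,J}=|J|^{1/2}|\beta|_{q,J}+|h|_{q,\alpha,J}.
\]
We omit $J$ when $J=[0,T]$.

\subsection{Model assumptions}

All coefficients are Borel. We fix $q\ge1$ and $\epsilon\in(0,1]$, and write $\rho=|\theta-\theta'|+\|\mu-\mu'\|_{(q)}$ for $\theta,\theta'\in\Theta$ and $\mu,\mu'\in\mathcal P$. The constant $L$ may depend on an upper bound for $\|\mu\|_{(q)}+\|\mu'\|_{(q)}$.

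\begin{itemize}
\item[(A1)] $\mu_0\in\mathcal P$.
\item[(A2)] $|b_\theta(x,\mu)|\le\Lambda(\wt x+\|\mu\|_{(1)})$ and $\Lambda^{-1}I\le c_\theta(x,\mu)\le\Lambda I$.
\item[(A3)] For $g\in\{b,c\}$ there are functions with $|\partial_\theta g_\theta(x,\mu)|\le L\wt x^q$ and $|\partial_\mu g_\theta(x,y,\mu)|\le L\wt x^q\wt y^q$ such that
\[
\Big|g_{\theta'}(x,\mu')-g_\theta(x,\mu)-\partial_\theta g_\theta(x,\mu)(\theta'-\theta)-\int\partial_\mu g_\theta(x,y,\mu)(\mu'-\mu)(dy)\Big|\le L\wt x^q\rho^{1+\epsilon}.
\]
\item[(A4)] With $[\phi]=\sup_{y\ne y'}|\phi(y)-\phi(y')|\,|y-y'|^{-1}(\wt y+\wt{y'})^{-q}$,
\[
[\partial_\mu c_\theta(x,\cdot,\mu)]\le L,\qquad[\partial_\mu c_\theta(x,\cdot,\mu)-\partial_\mu c_{\theta'}(x,\cdot,\mu')]\le L\wt x^q\rho .
\]
\item[(A5)] If $d\ge3$, every $c_\theta(\cdot,\mu)$ satisfies \eqref{vmo}.
\end{itemize}

Only (A5) concerns regularity in $x$, and uniform continuity is enough for it. Condition (A4) is void if $c$ does not depend on $\mu$. A drift $\int k_\theta(x,y)\mu(dy)$ is allowed whenever $k$ is Borel, has linear growth, and has two $\theta$-derivatives of polynomial growth.

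The assumptions of \cite{HP} imply ours on the interior of the parameter set. Only (A3) needs a comment. Their conditions bound its left side by $L\wt x^q\rho\,(\rho+W_l(\mu,\mu'))$ for a Wasserstein distance $W_l$ and large $q$, and $W_l^l(\mu,\mu')\le C\|\mu-\mu'\|_{(l)}$.

\subsection{Basic facts on measurable coefficients and holomorphic maps}

Let $\cE$ and $\cE^2$ be the completions of $C_c^\infty(\R^d;\mathbb C)$ for the norms
\[
\|f\|_\cE=\sup_x\|f\|_{L^p(U_1(x))},\qquad\|f\|_{\cE^2}=\sup_x\|f\|_{W^{2,p}(U_1(x))}.
\]
Bounded Borel functions act on $\cE$ by multiplication, and $\cE$ contains the space $C_0$ of continuous functions vanishing at infinity. Since $p>d$, we have $\|u\|_\infty+\|\nabla u\|_\infty\le C\|u\|_{\cE^2}$. The dual $\cE^*$ consists of the functions with $\sum_Q\|g\|_{L^{p/(p-1)}(Q)}<\infty$, where $Q$ runs over the unit lattice cubes. In particular $\cE^*\subset L^1$. Put $\|f\|_{[r]}=\|f(r\,\cdot)\|_\cE$. Scaling and covering give
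\begin{equation}\label{scales}
\|f\|_{[r]}\le r^{-2\kappa}\|f\|_\cE,\qquad\|f\|_{[r']}\le C\|f\|_{[r]}\qquad(0<r\le r'\le1).
\end{equation}

\smallskip\noindent\textbf{(F1)} There is $p=p(d,\Lambda)>d$ such that, uniformly in $c\in\cC$,
\[
\|u\|_{W^{2,p}(U_1(x))}\le C\big(\|c:D^2u\|_{L^p(U_2(x))}+\|u\|_{L^p(U_2(x))}\big),\qquad u\in W^{2,p}(U_2(x)).
\]
This is elementary for $d=1$, and is proved in \cite{CFL} for $d\ge3$ and every $p\in(1,\infty)$. For $d=2$ it is due to Campanato \cite{Ca}: the matrix $\tilde c=c\tr c/|c|^2$ satisfies $|I-\tilde c|^2\le1-\Lambda^{-2}$, and the $L^p$ norm of the map $\Delta u\mapsto D^2u$ tends to $1$ as $p\to2$.

\smallskip\noindent\textbf{(F2)} Let $X$ be an It\^o process with drift bounded by $1$ and diffusion matrix between $(2\Lambda)^{-1}I$ and $2\Lambda I$. Then
\begin{equation}\label{krylov}
\E\int_s^{s+\tau}|f(X_t)|\,dt\le C\tau\|f\|_{[\sqrt\tau]},\qquad0<\tau\le1.
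\end{equation}
This is Krylov's estimate \cite[Section 2.2]{K}, rescaled and summed over successive exits from unit balls. It extends Dynkin's formula from $C_c^\infty$ to $\cE^2$. Uniformly elliptic equations with bounded Borel coefficients have weak solutions \cite[Section 2.6]{K}.

\smallskip\noindent\textbf{(F3)} If $X$ is as in (F2), then $\P(\sup_{s\le t}|X_s-X_0-sy|\le r\mid X_0)$ has a positive lower bound depending only on $d,\Lambda,t,y$ and $r>0$ \cite[Section I.8]{Ba}.

\smallskip\noindent\textbf{(F4)} Let $G$ be holomorphic from the unit disc into a Banach space, with $\|G\|\le M$ on the disc and $\|G\|\le M_0\le M$ on $(-1,1)$. The two-constants theorem in the half-discs gives
\begin{equation}\label{two}
\|G(z)\|\le M_0(M/M_0)^{2|z|}.
\end{equation}
By Vitali's theorem, a bounded sequence of such maps that converges in norm at each real point converges locally uniformly \cite[Section 3.14]{HiP}.

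\section{Main results}\label{s3}

We first consider ordinary diffusions. Call $\gamma=(B,A)$ \emph{admissible} if it is Borel and
\[
|B(t,x)|\le K\wt x,\qquad A(t,\cdot)\in\cC,\qquad|A(t,x)-A(s,x)|\le K|t-s|^\alpha .
\]
The associated generator is $\frac12A:D^2+B\cdot\nabla$. All estimates are uniform over admissible pairs with given $(\Lambda,\omega,K)$. If $\gamma,\gamma'$ are admissible and $\chi:\R^d\to[0,1]$ is $1$-Lipschitz, then $\gamma+\chi(\gamma'-\gamma)$ is admissible with modulus $2\omega(r)+Cr$. We call it a \emph{mixture} of $\gamma$ and $\gamma'$.

\begin{proposition}\label{holo}
Let $\gamma,\gamma'$ be admissible and $J=[s,t]\subset[0,T]$ with $s<t$. The martingale problem for $\gamma$ is well posed and has a transition density $\pp^\gamma_J(x,\cdot)$. Moreover, there is $r_0>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $\|\eta\|_{0,J}\le1$, the same is true on $J$ for $\gamma+z\eta$ with real $|z|<r_0$. The map $z\mapsto\pp_J^{\gamma+z\eta}(x,\cdot)\in L^1$ extends holomorphically to $|z|<r_0\wt x^{-2}$, with norm at most $C$.
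\item[(ii)] For every $l\ge0$, $\;H\big(\pp_J^\gamma(x,\cdot),\pp_J^{\gamma'}(x,\cdot)\big)\le C_l\wt x^{l+2}\|\gamma-\gamma'\|_{l,J}$.
\end{itemize}
\end{proposition}

The model \eqref{model} enters through its effective coefficients
\[
\gamma_\theta=(B_\theta,A_\theta),\qquad B_\theta(t,x)=b_\theta(x,\mu^\theta_t),\qquad A_\theta(t,x)=c_\theta(x,\mu^\theta_t).
\]
Solutions of \eqref{model} are understood to have moments bounded on $[0,T]$.

\begin{proposition}\label{flow}
Under (A1)--(A5), equation \eqref{model} has a unique weak solution. The pairs $\gamma_\theta$ are admissible, uniformly in $\theta$. The maps $\theta\mapsto\gamma_\theta$ and $\theta\mapsto\mu_t^\theta$ are $C^1$ for $\|\cdot\|_q$ and $\|\cdot\|_{(q)}$, respectively, and
\begin{equation}\label{chain}
\partial_\theta B_\theta(t,x)=\partial_\theta b_\theta(x,\mu_t^\theta)+\int\partial_\mu b_\theta(x,y,\mu_t^\theta)\,\partial_\theta\mu^\theta_t(dy).
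\end{equation}
The same formula holds with $(A,c)$ in place of $(B,b)$.
\end{proposition}

Next we expand the likelihood. Fix an admissible $\gamma=(B,A)$. Let $\P^\gamma$ be the law of the data when the $X^i$ have coefficients $\gamma$ and initial law $\mu_0$, and let $\mu^\gamma_t$ be the marginals. For $\eta=(\beta,h)$ with $\|\eta\|_q<\infty$ define
\[
\mathcal I(\eta)=\int_0^T\!\!\int\Big(\beta^\top A^{-1}\beta+\frac12\tr\big[(A^{-1}h)^2\big]\Big)(t,x)\,\mu^\gamma_t(dx)\,dt .
\]
Put $w=(y-x)/\sqrt{\Delta_n}$, $A_k=A(t_k,x)$, $h_k=h(t_k,x)$ and $\beta_k=\Delta_n^{-1}\int_{t_k}^{t_{k+1}}\beta(t,x)dt$. Define
\begin{align*}
\ell_k(x,y)&=\beta_k^\top A_k^{-1}w+\tfrac12\,(A_k^{-1}h_kA_k^{-1}):(ww^\top-A_k),\\
\zeta^i_k&=\sqrt{\Delta_n/N}\,\Big(\ell_k(X^i_{t_k},X^i_{t_{k+1}})-\E^\gamma\big[\ell_k(X^i_{t_k},X^i_{t_{k+1}})\mid X^i_{t_k}\big]\Big).
\end{align*}
The sum $Z(\eta)=\sum_{i=1}^N\sum_{k=0}^{n-1}\zeta_k^i$ is linear in $\eta$. Likelihood ratios refer to absolutely continuous parts.

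\begin{proposition}\label{expansion}
Let $\gamma^+=(B^+,A^+)$ depend on $(n,N)$ and be admissible with fixed constants. Suppose that
\[
\Big(\sqrt N\,(B^+-B),\ \sqrt{N/\Delta_n}\,(A^+-A)\Big)\longrightarrow\eta\qquad\text{in }\|\cdot\|_q .
\]
Then, under $\P^\gamma$,
\[
\log\frac{d\P^{\gamma^+}}{d\P^\gamma}=Z(\eta)-\frac12\mathcal I(\eta)+o_\P(1),\qquad Z(\eta)\Rightarrow\mathcal N(0,\mathcal I(\eta)).
\]
\end{proposition}

We can now state the main theorem. When we write $\theta=(\theta_1,\theta_2)$, both blocks are vectors and either may be empty.

\begin{theorem}\label{main}
Assume (A1)--(A5).
\begin{itemize}
\item[(i)] Suppose that, near $\theta^0$ and up to Lebesgue null sets, $A_\theta$ does not depend on $\theta_1$. This is automatic if $c_\theta(x,\mu)=c_{\theta_2}(x)$, or if $\theta_1$ is empty. Let $\theta^+=\theta^0+(u/\sqrt N,\ v\sqrt{\Delta_n/N})$. As $n,N\to\infty$, with no relation between them,
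\[
\log\frac{d\P^{\theta^+}}{d\P^{\theta^0}}=\binom uv^{\!\top}\mathcal Z_{n,N}-\frac12\big(u^\top\Sigma_bu+v^\top\Sigma_av\big)+o_{\P^{\theta^0}}(1),
\]
where $\mathcal Z_{n,N}\Rightarrow\mathcal N(0,\operatorname{diag}(\Sigma_b,\Sigma_a))$. With all terms evaluated at $\theta^0$,
\begin{align*}
(\Sigma_b)_{jl}&=\int_0^T\!\!\int(\partial_{\theta_{1,j}}B)^\top A^{-1}\,\partial_{\theta_{1,l}}B\;d\mu_t\,dt,\\
(\Sigma_a)_{jl}&=\frac12\int_0^T\!\!\int\tr\big[A^{-1}(\partial_{\theta_{2,j}}A)A^{-1}(\partial_{\theta_{2,l}}A)\big]\,d\mu_t\,dt .
\end{align*}
\item[(ii)] Every $\theta^0$ in an open dense subset of $\Theta$ has local $C^1$ coordinates $(\theta_1,\theta_2)$ in which the hypothesis and the conclusion of (i) hold and $\Sigma_a$ is invertible.
\end{itemize}
\end{theorem}

\begin{remark}[The model of Heidari and Podolskij]\label{remHP}
For $b_{\theta_1}(x,\mu)$ and symmetric $a_{\theta_2}(x)$, formula \eqref{chain} gives the drift information of \cite{HP}. For scalar $\theta_2$ put $M=a^{-1}\partial_{\theta_2}a$. The integrand of $\Sigma_a$, including the factor $\frac12$, is $2\tr(M^2)+\frac12|M-M^\top|^2$. The formula in \cite{HP} has only the first term. It is correct when $a$ and $\partial_{\theta_2}a$ commute, in particular for $d=1$. The Gaussian model with constant $a$ shows that the second term is needed otherwise.

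The initial values are not observed in \cite{HP}. This changes nothing, because $NH^2(\mu_{t_1}^{\theta^+},\mu_{t_1}^{\theta^0})=O(\Delta_n)$ by Proposition \ref{holo}(ii), and the first transition is negligible for the same reason.
\end{remark}

\begin{remark}[Law-dependent diffusion]
Let $d=1$, $\mu_0=\delta_0$, $b_\theta=\theta$ and $c(x,\mu)=2-\cos\int y\,\mu(dy)$. The parameter appears only in the drift, but $A_\theta(t)=2-\cos(\theta t)$. At every $\theta^0\ne0$ the model is LAN at rate $\sqrt{N/\Delta_n}$, with positive information.

At $\theta^0=0$, suppose that $N\Delta_n\to\lambda\in(0,\infty)$ and take $\theta^+=u/\sqrt N$. Proposition \ref{expansion} applies with $\eta=(u,\,u^2t^2/(2\sqrt\lambda))$ and $\mathcal I(\eta)=u^2T+u^4T^5/(40\lambda)$. The limit is a Gaussian shift along a parabola, so it is not a one-dimensional LAN limit in any coordinate. Thus the exceptional set in (ii) cannot be removed.
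\end{remark}

For $d\le2$, Theorem \ref{main} has no regularity assumption in space. No such theorem holds in a higher dimension, even for well-posed equations.

\begin{theorem}\label{counter}
Let $d\ge3$. There are a compactly supported $\mu_0$ and bounded Borel fields $c,h$ such that the model $b=0$, $c_\theta=c+\theta h$, $|\theta|<1/200$, satisfies (A1)--(A4) and has a unique weak solution for every $\theta$, but
\[
\sup_D\big|\P^{\theta^+}(D)-\P^0(D)\big|\longrightarrow1,\qquad\theta^+=\sqrt{\Delta_n/N},
\]
along some sequence $N=N_n\to\infty$. In particular the conclusion of Theorem \ref{main}(i) fails for every choice of $\Sigma_a$. For $d=3$, the fields are smooth outside $\mathbb Z^3$.
\end{theorem}

\section{Proofs}\label{s4}

\subsection{Preliminary results}

\begin{lemma}\label{root}
Let $F$ and $F_n$ be holomorphic maps from the unit disc into $L^1(\R^d)$ that are bounded by $M$ and nonnegative for real $z$.
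\begin{itemize}
\item[(i)] If $\|F(z)-F(0)\|_1\le M_0$ for real $z$, then $H(F(z),F(0))\le C(M_0M)^{1/4}|z|$ for real $|z|\le1/32$.
\item[(ii)] If $F_n(z)\to F(z)$ in $L^1$ for each real $z$, and $F(0)>0$ a.e., then for nonzero real $z_n\to0$,
\[
\frac{\sqrt{F_n(z_n)}-\sqrt{F_n(0)}}{z_n}\longrightarrow\frac{F'(0)}{2\sqrt{F(0)}}\qquad\text{in }L^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $M_0\le2M$. Write $F=\sum f_jz^j$ and $V=\sum_{j\ge1}8^{-j}|f_j|$. By \eqref{two} and Cauchy's estimate on $|z|=1/4$, we have $\|V\|_1\le\sqrt{2M_0M}$. For a.e.\ $y$, the series $f(z)=\sum f_j(y)z^j$ is nonnegative at the rational points of $[-1/16,1/16]$, hence on the whole interval. There $32|f'|+|f''|\le V_1:=CV(y)$. If $V_1>0$ and $|z|\le1/32$, Taylor's formula gives
\[
0\le f\big(z-f'(z)/V_1\big)\le f(z)-f'(z)^2/(2V_1).
\]
Therefore
\begin{equation}\label{glaeser}
\big|\sqrt{f(z)}-\sqrt{f(0)}\big|^2\le CV(y)z^2 ,
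\end{equation}
and we integrate in $y$.

(ii) By Vitali's theorem, $\sum_{j\ge0}8^{-j}|f_{n,j}-f_j|\to0$ in $L^1$. Every subsequence has a further one along which this convergence is dominated and holds a.e. Along it the quotients converge a.e., and \eqref{glaeser} dominates their squares.
\end{proof}

\begin{lemma}\label{resolvent}
There are $\delta\in(0,1/(2\Lambda))$ and $\varphi\in(\pi/2,\pi)$ with the following property. Let $\cL=\frac12(c+h):D^2+b_0\cdot\nabla$, where $c\in\cC$, $h$ is a complex Borel field, $b_0$ is a constant vector, and $|h|,|b_0|\le\delta$. If $|\lambda|\ge1$ and $|\arg\lambda|\le\varphi$, then $\lambda-\cL:\cE^2\to\cE$ has an inverse $R_\lambda$, and
\begin{equation}\label{res}
|\lambda|\,\|R_\lambda f\|_\infty+|\lambda|^{1/2}\|\nabla R_\lambda f\|_\infty+\|D^2R_\lambda f\|_{[|\lambda|^{-1/2}]}\le C|\lambda|^\kappa\|f\|_\cE .
\end{equation}
\end{lemma}

\begin{proof}
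First let $h=0$, $b_0=0$, $|\lambda|=1$ and $\operatorname{Re}\lambda\ge0$. For $u\in\cE^2$ and $f=\lambda u-\cL u$, (F1) gives
\begin{equation}\label{apriori}
\|\nabla u\|_\infty+\|u\|_{\cE^2}\le C_1(\|f\|_\cE+\|u\|_\infty).
\end{equation}
We claim that $\|u\|_\infty\le C\|f\|_\cE$. Normalise so that $u(x)=\|u\|_\infty=1$ at some point $x$. We may assume $\|f\|_\cE\le1$. For a weak solution $X$ with generator $\cL$ started at $x$, Dynkin's formula and \eqref{krylov} give
\[
1\le\E\operatorname{Re}\big(e^{-\lambda}u(X_1)\big)+C\|f\|_\cE .
\]
The integrand is at most $1$. Also $\operatorname{Re}e^{-\lambda}\le4/5$, because $\operatorname{Re}\lambda$ or $|\operatorname{Im}\lambda|$ is at least $1/\sqrt2$. By \eqref{apriori}, the integrand is therefore at most $9/10$ on $\{|X_1-x|\le1/(20C_1)\}$. By (F3) this event has probability at least $1/C$. Hence $\|f\|_\cE\ge1/C$, which proves the claim.

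Thus $\|u\|_{\cE^2}\le C\|f\|_\cE$ uniformly on $\cC$. For $c=I$ the range is closed and contains the Schwartz functions, so it is $\cE$. The method of continuity along the segment from $I$ to $c$ gives invertibility for every $c\in\cC$. A Neumann series then allows small $h$ and $b_0$ and a slightly larger arc of $\lambda$.

For $|\lambda|>1$, put $r=|\lambda|^{-1/2}$ and apply this to $u(r\,\cdot)$. We obtain $\|u(r\,\cdot)\|_{\cE^2}\le Cr^2\|f\|_{[r]}$, and \eqref{res} follows from \eqref{scales}.
\end{proof}

Let $\Gamma$ be the boundary of $\{|\lambda|\ge1,\ |\arg\lambda|\le\varphi\}$, oriented upwards, and put
\begin{equation}\label{dunford}
S_\tau=\frac1{2\pi i}\int_\Gamma e^{\lambda\tau}R_\lambda\,d\lambda,\qquad0<\tau\le1 .
\end{equation}
We may replace $\Gamma$ by $\Gamma/\sigma$ for any $\sigma\in(0,1]$. Taking $\sigma=\tau$ and using $R_\lambda f-f/\lambda=R_\lambda\cL f/\lambda$ for $f\in\cE^2$, we find
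\begin{equation}\label{semi}
\partial_\tau S_\tau=\cL S_\tau,\qquad\|S_\tau f\|_\infty\le C\tau^{-\kappa}\|f\|_\cE,\qquad\|S_\tau f-f\|_\infty\le C\tau^{1-\kappa}\|\cL f\|_\cE .
\end{equation}

\begin{lemma}\label{parametrix}
There is $\varepsilon_0\in(0,1/2)$ with the following property. For $t\in[0,1]$ let $A(t)=c(t)+h(t)$, with $c(t),h(t)$ and $b_0$ as in Lemma \ref{resolvent}. Let $B$ be a complex Borel vector field, and suppose that
\[
\varepsilon:=\sup|B-b_0|+\sup_{s<t,\,x}\frac{|A(t,x)-A(s,x)|}{(t-s)^\alpha}\le\varepsilon_0 .
\]
Let $S^t_\tau$ be the operator \eqref{dunford} for $\frac12A(t):D^2+b_0\cdot\nabla$. Then there is an operator $\mathcal K:\cE\to C_0$ with $\|\mathcal K-S_1^1\|\le C\varepsilon$, which is holomorphic along complex lines in $(B,h)$. If the coefficients are real, every weak solution for $(B,A)$ started at $x$ satisfies
\[
|\E f(X_t)|\le Ct^{-\kappa}\|f\|_\cE,\qquad\E f(X_1)=\mathcal Kf(x),\qquad f\in\cE .
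\]
\end{lemma}

\begin{proof}
For $s<t$ put
\[
Q_{s,t}f=\tfrac12(A(s)-A(t)):D^2S^t_{t-s}f+(B(s)-b_0)\cdot\nabla S^t_{t-s}f .
\]
For $\sigma\le t-s\le2\sigma$, the contour $\Gamma/\sigma$ gives a majorant independent of $s$:
\[
|Q_{s,t}f|\le g_\sigma:=C\varepsilon\int_{\Gamma/\sigma}e^{-\sigma|\lambda|/C}\big(\sigma^\alpha|D^2R^t_\lambda f|+|\nabla R^t_\lambda f|\big)\,|d\lambda| .
\]
By \eqref{res}, \eqref{scales} and $\alpha<1/2$,
\begin{equation}\label{Qbound}
\|g_\sigma\|_{[\sqrt\sigma]}\le C\varepsilon\sigma^{\alpha-\kappa-1}\|f\|_\cE,\qquad\|Q_{s,t}f\|_\cE\le C\varepsilon(t-s)^{\alpha-\kappa-1}\|f\|_\cE .
\end{equation}
On $\mathcal Y=L^1((0,1),t^{-\kappa}dt;\cE)$ define
\[
(\mathcal Qg)(s)=\int_s^1Q_{s,t}g(t)\,dt,\qquad\mathcal Gg=\int_0^1S^t_tg(t)\,dt .
\]
These are Bochner integrals in separable spaces. As $\alpha>\kappa$, we have $\int_0^ts^{-\kappa}(t-s)^{\alpha-\kappa-1}ds\le Ct^{-\kappa}$. Hence $\|\mathcal Q\|\le C\varepsilon\le1/2$ for small $\varepsilon_0$, and $\|Q_{\cdot,1}f\|_{\mathcal Y}\le C\varepsilon\|f\|_\cE$. By \eqref{semi}, $\mathcal G:\mathcal Y\to C_0$ is bounded. Set
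\[
\mathcal Kf=S^1_1f+\mathcal G(I-\mathcal Q)^{-1}Q_{\cdot,1}f .
\]
This operator has the stated bound. It is holomorphic by Morera's theorem, since the resolvents are holomorphic and all the bounds are uniform.

Now let the coefficients be real and $f\in C_c^\infty$. Summing \eqref{krylov} over $\sigma=2^{-j}t$, $j\ge1$, gives
\[
\E\int_0^t|Q_{s,t}f|(X_s)\,ds\le C\sum_\sigma\sigma^{\alpha-\kappa}\|f\|_\cE\le C\|f\|_\cE .
\]
Apply Dynkin's formula to $e^{\lambda(t-s)}R^t_\lambda f(X_s)$ on $[0,t']$, integrate over $\Gamma$, and let $t'\uparrow t$ using \eqref{semi}. This yields
\begin{equation}\label{volterra}
\E f(X_t)=S^t_tf(x)+\int_0^t\E(Q_{s,t}f)(X_s)\,ds .
\end{equation}
Hence $|\E f(X_t)|\le Ct^{-\kappa}\|f\|_\cE$. So $X_t$ has a density in $\cE^*$, and by \eqref{Qbound} the identity extends to all $f\in\cE$. The functional $\mathcal Mg=\int_0^1\E g(t,X_t)dt$ is bounded on $\mathcal Y$, and \eqref{volterra} gives $\mathcal M(I-\mathcal Q)g=\mathcal Gg(x)$. Substituting this in \eqref{volterra} at $t=1$ proves $\E f(X_1)=\mathcal Kf(x)$.
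\end{proof}

\subsection{Proof of Proposition \ref{holo}}

Let $\|\eta\|_{0,J}\le1$ and $|z|<\delta_1:=\min(\delta,\varepsilon_0/2)$. For $j\ge1$, replace $B(t,y)$ by $B(t,y)\mathbf 1_{\{|y|\le j\wt x\}}$. Divide $J$ into at most $Cj^2\wt x^2$ intervals of equal length $\tau\le1$, with
\[
K(1+j\wt x)\sqrt\tau+K\tau^\alpha\le\varepsilon_0/2 .
\]
After rescaling time by $\tau$ and space by $\sqrt\tau$, Lemma \ref{parametrix} applies with $b_0=0$ to the truncated pair plus $z\eta$ on each interval.

For real $z$ the lemma determines the marginals of every solution over all sufficiently short intervals, and hence over all intervals by conditioning. The truncated martingale problem is therefore well posed \cite[Section 6.2]{SV}. Gronwall's lemma and the exponential martingale inequality give, with or without truncation,
\begin{equation}\label{tail}
\P\Big(\sup_{u\in J}|X_u|\ge j\wt x\ \Big|\ X_s=x\Big)\le Ce^{-j^2/C}.
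\end{equation}
Localisation \cite[Section 10.1]{SV} gives well-posedness without truncation. It also shows that the laws agree up to the exit from any ball on which the coefficients agree.

\emph{Part (i).} Compose the operators $\mathcal K$, using $C_0\subset\cE$, and evaluate at the starting point. As $\cE^*\subset L^1$, this gives a holomorphic $L^1$-valued map $F_j$ on $|z|<\delta_1$ with $\|F_j\|_1\le\exp(Cj^2\wt x^2)$. For real $z$ it is the transition density of the truncated equation. Put $F_0=0$. By \eqref{tail}, $\|F_{j+1}-F_j\|_1\le Ce^{-j^2/C}$ for real $z$. Then \eqref{two} gives
\[
\|F_{j+1}(z)-F_j(z)\|_1\le C\exp\big(-j^2/C+C|z|(j+1)^2\wt x^2\big).
\]
For $|z|<r_0\wt x^{-2}$ and small $r_0$, the sum over $j$ is bounded by a constant. The limit of the $F_j$ is the required extension. For all real $|z|<\delta_1$, convergence in total variation also gives the existence of the density.

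\emph{Part (ii).} Let $\chi_0=0$ and $\chi_j(y)=1\wedge(j+1-|y|/\wt x)^+$ for $j\ge1$. Put $\gamma_j=\gamma+\chi_j(\gamma'-\gamma)$ and $\eta_j=\gamma_{j+1}-\gamma_j$. Then $\eta_j$ vanishes for $|y|<j\wt x$, and
\[
\|\eta_j\|_{0,J}\le C(j+1)^l\wt x^l\|\gamma-\gamma'\|_{l,J}.
\]
Every point of the segment $[\gamma_j,\gamma_{j+1}]$ is a mixture. At such a point apply (i) in the direction $\eta_j/\|\eta_j\|_{0,J}$. By \eqref{tail}, Lemma \ref{root}(i) applies on the disc of radius $r_0\wt x^{-2}$ with $M=C$ and $M_0=Ce^{-j^2/C}$. Subdividing the segment, we obtain
\[
H\big(\pp^{\gamma_j}_J(x,\cdot),\pp_J^{\gamma_{j+1}}(x,\cdot)\big)\le C\wt x^2e^{-j^2/C}\|\eta_j\|_{0,J}.
\]
We sum over $j$ and note that $\pp_J^{\gamma_j}(x,\cdot)\to\pp_J^{\gamma'}(x,\cdot)$ in $L^1$ by \eqref{tail}.\qed

\subsection{Proof of Proposition \ref{flow}}

\subsubsection{The fixed point}

Put $K_0=\|\mu_0\|_{(1)}+\sqrt{d\Lambda T}$. Let $\mathcal A$ be the set of Borel pairs with
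\[
|B(t,x)|\le\Lambda(\wt x+K_0e^{2\Lambda t}),\qquad A(t,\cdot)\in\cC,\qquad|A(t,x)-A(s,x)|\le K_1|t-s|^{1/2}.
\]
It is convex and complete for $\|\cdot\|_q$. For $\gamma\in\mathcal A$, Gronwall's lemma gives $\|\mu_t^\gamma\|_{(1)}\le K_0e^{2\Lambda t}$. All moments of $X_t$ and of $(X_t-X_s)/\sqrt{t-s}$ are bounded independently of $K_1$. Define
\[
\Psi(\theta,\gamma)(t,x)=\big(b_\theta(x,\mu_t^\gamma),\ c_\theta(x,\mu^\gamma_t)\big).
\]
By (A3),
\begin{equation}\label{incr}
c_\theta(x,\mu^\gamma_s)-c_\theta(x,\mu^\gamma_r)=\int_0^1\E^\gamma\big[\phi_l(X_s)-\phi_l(X_r)\big]dl,\qquad\phi_l=\partial_\mu c_\theta\big(x,\cdot,l\mu^\gamma_s+(1-l)\mu_r^\gamma\big).
\end{equation}
By (A4) this is at most $C\sqrt{|s-r|}$. So for large $K_1$, the map $\Psi(\theta,\cdot)$ preserves $\mathcal A$. The same estimates put the coefficients of any solution of \eqref{model} in $\mathcal A$. Solutions thus correspond to fixed points.

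For $\gamma,\gamma'\in\mathcal A$, let $H_t$ be the supremum over $r\le s\le t$ of the Hellinger distance between the two laws of $(X_r,X_s)$. Put $(\tilde\beta,\tilde h)=\Psi(\theta,\gamma)-\Psi(\theta',\gamma')$. For $r<s\le t$,
\begin{equation}\label{gain}
|\tilde\beta(s,x)|+|\tilde h(s,x)|+\frac{|\tilde h(s,x)-\tilde h(r,x)|}{\sqrt{s-r}}\le C\wt x^q\big(|\theta-\theta'|+H_t\big).
\end{equation}
The first two terms are bounded by (A3) and \eqref{CS}. For the third use \eqref{incr}. Changing the law costs $CH_t\sqrt{s-r}$ by \eqref{CS}, and changing $\phi_l$ is controlled by the second bound in (A4).

Fix $\tau\in(0,1]$ and put $\mathsf n_t(\beta,h)=\sqrt\tau|\beta|_{q,[0,t]}+|h|_{q,\alpha,[0,t]}$, with $\mathsf n_t=H_t=0$ for $t<0$. For transition kernels $P,P'$ we have
\[
H(\nu\otimes P,\nu'\otimes P')\le H(\nu,\nu')+\Big(\int H^2(P(x),P'(x))\,\nu(dx)\Big)^{1/2}.
\]
Cut $[0,s]$ at $r$ and at $t-\tau$. There are at most three pieces, and each lies in $[0,t-\tau]$ or has length at most $\tau$. Proposition \ref{holo}(ii) gives, with $C$ independent of $\tau$,
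\begin{equation}\label{Ht}
H_{t-\tau}\le C\tau^{-1/2}\mathsf n_{t-\tau}(\gamma-\gamma'),\qquad H_t\le C\tau^{-1/2}\mathsf n_{t-\tau}(\gamma-\gamma')+C\mathsf n_t(\gamma-\gamma').
\end{equation}
Let $\theta=\theta'$, so that $\tilde h(0,\cdot)=0$. Splitting time increments at $t-\tau$ in \eqref{gain}, we get
\[
\mathsf n_t(\tilde\beta,\tilde h)\le CH_{t-\tau}+C\tau^{1/2-\alpha}H_t\le C\tau^{-1/2}\mathsf n_{t-\tau}(\gamma-\gamma')+C\tau^{1/2-\alpha}\mathsf n_t(\gamma-\gamma').
\]
Choose $\tau$ small and then $\lambda$ large. Then $\Psi(\theta,\cdot)$ contracts by a factor $1/2$ for the norm $\sup_te^{-\lambda t}\mathsf n_t$, which is equivalent to $\|\cdot\|_q$. This proves existence and uniqueness. Together with \eqref{gain}, it also gives
\begin{equation}\label{stab}
\|\gamma-\gamma_\theta\|_q\le C\|\gamma-\Psi(\theta,\gamma)\|_q\quad(\gamma\in\mathcal A),\qquad\|\gamma_\theta-\gamma_{\theta'}\|_q\le C|\theta-\theta'| .
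\end{equation}

\subsubsection{Differentiability}

Let $\theta\pm\vartheta\in\Theta$ with $\rho=|\vartheta|\le1$. Put $\gamma^\pm=\gamma_{\theta\pm\vartheta}$, $\bar\gamma=(\gamma^++\gamma^-)/2$ and $\eta=\gamma^+-\bar\gamma$. Then $\|\eta\|_q\le C\rho$. Let $\chi(y)=1\wedge(R+1-|y|)^+$ with $R\ge1$, so that
\[
\|\chi\eta\|_0\le C\rho R^q,\qquad\|(1-\chi)\eta\|_{2q}\le C\rho R^{-q}.
\]
Consider the second difference of $\pp_{[0,t]}(x,\cdot)$ at $\bar\gamma$ with increment $\chi\eta$. Its $L^1$ norm is at most $C(\rho R^q\wt x^2)^2$. This follows from Proposition \ref{holo}(i) and Cauchy's estimate when $\rho R^q\wt x^2$ is small, and is trivial otherwise. The pairs $\bar\gamma\pm\chi\eta$ are mixtures, so Proposition \ref{holo}(ii) compares them with $\gamma^\pm$. Taking $R^q=\rho^{-1/3}$ and integrating against $\mu_0$, we find that $\nu_t=\mu_t^{\gamma^+}+\mu_t^{\gamma^-}-2\mu_t^{\bar\gamma}$ satisfies $\|\nu_t\|_{(0)}\le C\rho^{4/3}$. H\"older's inequality and the moment bounds give $\|\nu_t\|_{(q)}\le C\rho^{5/4}$.

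Now write
\[
\bar\gamma-\Psi(\theta,\bar\gamma)=\frac12\sum_\pm\big(\Psi(\theta\pm\vartheta,\gamma^\pm)-\Psi(\theta,\bar\gamma)\big).
\]
Expanding by (A3) at $(\theta,\mu_t^{\bar\gamma})$ bounds this by $C\wt x^q\rho^{1+\epsilon_1}$, where $\epsilon_1=\epsilon\wedge\frac14$. By \eqref{gain} and \eqref{Ht}, its matrix part is $\frac12$-H\"older in time with constant $C\wt x^q\rho$. Interpolation and \eqref{stab} give
\[
\|\gamma_{\theta+\vartheta}+\gamma_{\theta-\vartheta}-2\gamma_\theta\|_q\le C|\vartheta|^{1+\epsilon_2},\qquad\epsilon_2=\epsilon_1(1-2\alpha).
\]
By \eqref{Ht}, \eqref{CS} and the bound on $\nu_t$, the same estimate holds for $\mu_t^\theta$ in $\|\cdot\|_{(q)}$.

A Lipschitz Banach-valued map $f$ with such second differences is $C^1$. Indeed, the quotients $2^j(f(\theta+2^{-j}\vartheta)-f(\theta))$ converge to a limit $D_\theta(\vartheta)$, which is within $C|\vartheta|^{1+\epsilon_2}$ of $f(\theta+\vartheta)-f(\theta)$. The second difference bound makes $D_\theta$ additive, and it is Lipschitz, so it is linear. The uniform remainder makes it continuous in $\theta$. Finally, \eqref{chain} follows from (A3).\qed

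\subsection{Proof of Proposition \ref{expansion}}

We work along an arbitrary sequence with $n,N\to\infty$ and index it by $n$. Write $\Delta=\Delta_n$, $z_n=\sqrt{\Delta/N}$ and $\mu_t=\mu_t^\gamma$. Let $\pp_k$ and $\pp_k^+$ be the transition densities on $[t_k,t_{k+1}]$ for $\gamma$ and $\gamma^+$. Given $t$, the index $k=k(n,t)$ is defined by $t_k\le t<t_{k+1}$.

\subsubsection{A local limit theorem}

Let $\eta=(\beta,h)$ satisfy $|\beta|_0+|h|_{0,\alpha}\le1$. Let $F_n(z)$ be the density of $(X_{t_{k+1}}-x)/\sqrt\Delta$ given $X_{t_k}=x$, for the coefficients $\gamma+z(\Delta^{-1/2}\beta,h)$. We claim that for a.e.\ $(t,x)$ and all real $|z|<\delta_1$,
\begin{equation}\label{llt}
F_n(z)\longrightarrow F(z):=\text{the density of }\mathcal N\big(z\beta(t,x),\,(A+zh)(t,x)\big)\qquad\text{in }L^1 .
\end{equation}
The rescaled coefficients on $[0,1]\times\R^d$ are
\[
B_n(s,y)=(\sqrt\Delta B+z\beta)(t_k+\Delta s,x+\sqrt\Delta y),\qquad A_n(s,y)=(A+zh)(t_k+\Delta s,x+\sqrt\Delta y).
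\]
Take $(t,x)$ to be a Lebesgue point of $\beta$ for parabolic cylinders, such that $x$ is a Lebesgue point of $A(t,\cdot)$ and $h(t,\cdot)$. Then $B_n\to b_0:=z\beta(t,x)$ and $A_n(1,\cdot)\to A_\infty:=(A+zh)(t,x)$ locally in measure. Moreover $|B_n(s,y)|\le C\wt x\wt y$.

Let $Y$ have coefficients $(b_0,A_n)$ and start at $0$. Lemma \ref{parametrix} applies to it with $\varepsilon=O(\Delta^\alpha)$. Its density bound and the moments of $Y$ give $\E\int_0^1|B_n-b_0|^2(s,Y_s)ds\to0$. By Girsanov's theorem and Pinsker's inequality, it suffices to prove \eqref{llt} for the density of $Y_1$. By Lemma \ref{parametrix}, this density is within $O(\Delta^\alpha)$ in $\cE^*$ of the functional $f\mapsto S_1^1f(0)$.

Let $R^n_\lambda$ and $R^\infty_\lambda$ be the resolvents for $(b_0,A_n(1,\cdot))$ and $(b_0,A_\infty)$. Let $G_\lambda\in\cE^*$ represent $f\mapsto R_\lambda^\infty f(0)$. The resolvent identity reads
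\[
(R^n_\lambda f-R^\infty_\lambda f)(0)=\frac12\int G_\lambda(y)\,(A_n(1,y)-A_\infty):D^2R^n_\lambda f(y)\,dy .
\]
The right side is at most $C_\lambda\|G_\lambda\,|A_n(1,\cdot)-A_\infty|\|_{\cE^*}\|f\|_\cE$, and the $\cE^*$ norm tends to zero by dominated convergence. By \eqref{res} we may pass to the limit in \eqref{dunford}. So $f\mapsto S_1^1f(0)$ converges in $\cE^*\subset L^1$ to its analogue for $(b_0,A_\infty)$. That functional is $F(z)$, by Lemma \ref{parametrix} with $\varepsilon=0$. This proves \eqref{llt}.

\subsubsection{Differentiability in quadratic mean}

We first note that if $|\phi_n(t,x)|\le C\wt x^C$ and $\phi_n\to\phi$ a.e., then
\begin{equation}\label{riemann}
\int_0^T\!\!\int\phi_n(t,x)\,\mu_{t_k}(dx)\,dt\longrightarrow\int_0^T\!\!\int\phi(t,x)\,\mu_t(dx)\,dt .
\end{equation}
Indeed, for fixed $t>0$ the laws $\mu_s$, $t/2\le s\le t$, are uniformly absolutely continuous. To see this, truncate the drift at a small cost in total variation, and apply Lemma \ref{parametrix} on an interval of fixed small length ending at $s$. These laws also have bounded moments and are weakly continuous in $s$. The theorems of Egorov and Lusin give convergence of the inner integrals, and dominated convergence gives \eqref{riemann}.

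Return to the direction $\eta$ of the proposition. We show that
\begin{equation}\label{dqm}
e_n^2:=\Delta\sum_k\int\!\!\int\Big(\frac{\sqrt{\pp_k^+}-\sqrt{\pp_k}}{z_n}-\frac12\ell_k\sqrt{\pp_k}\Big)^2(x,y)\,dy\,\mu_{t_k}(dx)\longrightarrow0 .
\end{equation}
Suppose first that $\|\eta\|_0<\infty$ and $\gamma^+=\gamma+z_n(\Delta^{-1/2}\beta,h)$ exactly. After rescaling $z$, we may use \eqref{llt}. By Proposition \ref{holo}(i), the $F_n$ are holomorphic and bounded on a disc independent of $n$. Lemma \ref{root}(ii) shows that the difference quotient in \eqref{dqm}, written in the variable $w$, converges in $L^2$ to $\frac12\ell\sqrt{F(0)}$. Here
\[
\ell(w)=\beta^\top A^{-1}w+\tfrac12(A^{-1}hA^{-1}):(ww^\top-A)
\]
is the Gaussian score at $(t,x)$. For a.e.\ $(t,x)$, the coefficients of the polynomial $\ell_k$ converge to those of $\ell$. The $j$th absolute moment of $F_n(0)$ is at most $C_j\wt x^j$. Hence
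\begin{equation}\label{score}
\ell_k\sqrt{F_n(0)}\longrightarrow\ell\sqrt{F(0)}\qquad\text{in }L^2 .
\end{equation}
So the $dy$-integral in \eqref{dqm} tends to zero a.e. It is polynomially bounded by Proposition \ref{holo}(ii), and \eqref{riemann} gives \eqref{dqm}.

In general, let $\eta_n\to\eta$ be the normalised differences in the statement. Fix an index $n_0$ and put $\eta'=(\beta',h')=\chi\eta_{n_0}$, where $\chi(y)=1\wedge(R+1-|y|)^+$. Then $\|\eta'\|_0<\infty$. For large $n$, the pair $\gamma'=\gamma+z_n(\Delta^{-1/2}\beta',h')$ is admissible with fixed constants, since its matrix part is the mixture $A+(z_n/z_{n_0})\chi(A^+_{n_0}-A)$. Thus \eqref{dqm} holds for $(\gamma',\eta')$. Proposition \ref{holo}(ii) with $l=q+1$, applied to $\gamma^+$ and $\gamma'$, and the linearity of $\ell_k$ in $\eta$ give
\[
\limsup_ne_n\le C\|\eta-\eta'\|_{q+1}\le C\|\eta-\eta_{n_0}\|_q+C/R .
\]
Letting $n_0,R\to\infty$ proves \eqref{dqm}.

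The convergence \eqref{score} did not use boundedness of $\eta$. It shows that, for a.e.\ $(t,x)$, the conditional mean of $\ell_k$ tends to $0$ and its conditional variance tends to the integrand of $\mathcal I(\eta)$. By \eqref{riemann}, we may therefore centre $\ell_k$ in \eqref{dqm}, and $\sum_{i,k}\E(\zeta^i_k)^2\to\mathcal I(\eta)$.

\subsubsection{The likelihood ratio}

We finish with Le Cam's square-root argument. Sums run over $(i,k)$, and $\E_k$ conditions on the observations up to $t_k$. All moments of $\zeta_k^i/z_n$ are bounded, and the particles are independent. Chebyshev's inequality gives
\[
\sum(\zeta^i_k)^2\to\mathcal I(\eta),\qquad\sum\E_k(\zeta^i_k)^2\to\mathcal I(\eta)
\]
in probability. Also $\sum\E(\zeta_k^i)^4\le C\Delta/N$, so $\max|\zeta^i_k|\to0$ in probability. Burkholder's inequality gives $\E(\sum_k\zeta^i_k)^4\le CN^{-2}$. Lyapunov's theorem over $i$ then yields $Z(\eta)\Rightarrow\mathcal N(0,\mathcal I(\eta))$.

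Put $\xi_k^i=\sqrt{\pp_k^+/\pp_k}\,(X^i_{t_k},X^i_{t_{k+1}})-1$. By \eqref{dqm}, $\sum\E(\xi^i_k-\zeta^i_k/2)^2\to0$. Hence $\max|\xi^i_k|\to0$ and $\sum(\xi_k^i)^2\to\mathcal I(\eta)/4$ in probability. Orthogonality of martingale differences gives
\[
2\sum(\xi_k^i-\E_k\xi^i_k)=Z(\eta)+o_\P(1).
\]
Using \eqref{dqm} once more,
\[
-2\sum\E_k\xi^i_k=\sum H^2\big(\pp^+_k(X^i_{t_k},\cdot),\pp_k(X^i_{t_k},\cdot)\big)=\frac14\sum\E_k(\zeta_k^i)^2+o_\P(1).
\]
The log-likelihood ratio is therefore
\[
2\sum\log(1+\xi^i_k)=2\sum\xi_k^i-(1+o_\P(1))\sum(\xi^i_k)^2=Z(\eta)-\frac12\mathcal I(\eta)+o_\P(1).
\]
This completes the proof.\qed

\subsection{Proof of Theorem \ref{main}}

(i) The marginals have densities for $t>0$, so changing a coefficient on a null set does not change the law. We may thus take $\gamma^+=(B_{\theta^+},A_{(\theta^0_1,\theta_2^+)})$. By Proposition \ref{flow}, Proposition \ref{expansion} applies with $\eta=(\partial_{\theta_1}B\,u,\ \partial_{\theta_2}A\,v)$. The linear form $(u,v)\mapsto Z(\eta)$ defines $\mathcal Z_{n,N}$, and the Cram\'er--Wold device gives its limit.

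(ii) Regard $\theta\mapsto A_\theta$ as a $C^1$ map into the quotient of $\{h:|h|_{q,\alpha}<\infty\}$ by the closed subspace of fields that vanish a.e. The rank of its derivative is lower semicontinuous and bounded, so it is locally constant on an open dense set. Let $\theta^0$ lie in that set, with rank $m_2$. Choose a continuous linear map $\Pi$ into $\R^{m_2}$ such that $\Pi\partial_\theta A$ has rank $m_2$ at $\theta^0$. Complete $\theta_2:=\Pi A_\theta$ to local coordinates $(\theta_1,\theta_2)$. Near $\theta^0$, the map $\Pi$ is injective on the range of $\partial_\theta A$, and $\Pi\partial_{\theta_1}A=0$. Hence $\partial_{\theta_1}A=0$, while $\partial_{\theta_2}A$ is injective. The proof of (i) used only the differentiability of $\gamma_\theta$, so it applies in these coordinates.

It remains to show that $\mathcal I(0,h)>0$ when $h$ does not vanish a.e. By continuity in time, $|h|$ is bounded below on some $J\times D$, where $J\subset(0,T)$ is an open interval and $|D|>0$. We must show $\int_J\mu_t(D)dt>0$, and by Girsanov's theorem we may remove the drift. Let $s\in J$ and let $y$ be a density point of $D$. By (F3), the event $X_s\in U_r(y)$ has positive probability. Given this event, the expected time spent in $U_{2r}(y)$ during $[s,s+r^2]$ is at least $r^2/C$, by (F3) and scaling. The expected time in $U_{2r}(y)\setminus D$ is $o(r^2)$ by \eqref{krylov}. Taking $r$ small finishes the proof.\qed

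\subsection{Proof of Theorem \ref{counter}}

It suffices to treat $d=3$, since we can append independent Brownian coordinates. Let $\mathcal S$ be the open convex cone of positive definite matrices with condition number less than $100$, and put $M_*=\operatorname{diag}(1,-1,0)$.

\begin{lemma}\label{laminate}
For every ball $U\subset\R^3$ and $R>0$, there are a smooth field $S$ with values in $\mathcal S$ and a smooth function $g$ such that $S-I$ and $g$ have compact support in $U$ and, with $M=M_*+D^2g$,
\[
\sum_{i,j}\partial_i\partial_jS_{ij}=0,\qquad\int(S-I)=0,\qquad|S:M|<\tr S,\qquad\int_U|M|\tr S\ge R .
\]
\end{lemma}

\begin{proof}
Call an open set $V$ a \emph{cell} if $S$ and $M$ are constant and diagonal on it, with $S:M=0$. Its \emph{mass} is $\sigma=|V|(S_{11},S_{22},S_{33})$. Its \emph{value} is $\sum_j\sigma_j|M_{jj}|$, which is at most $\int_V|M|\tr S$. We start from the cell $U$, with $S=I$ and $g=0$.

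\emph{Splitting a cell.} Choose a direction $i$ and write $\sigma=\sigma'+\sigma''$, where both parts are diagonals of matrices in $\mathcal S$. Put
\[
\lambda=\frac{\sigma'_i}{\sigma_i},\qquad S'=\frac{\operatorname{diag}\sigma'}{\lambda|V|},\qquad S''=\frac{\operatorname{diag}\sigma''}{(1-\lambda)|V|}.
\]
Define $M'$ and $M''$ by changing only the entry $M_{ii}$, so that $S':M'=S'':M''=0$. Since $S'_{ii}=S''_{ii}=S_{ii}$, we have $(S,M)=\lambda(S',M')+(1-\lambda)(S'',M'')$. With $G=S'-S''$ we also have $G:(M'-M'')=0$. So the product $S:M$ vanishes on the whole segment between the two states.

Let $\psi$ be smooth and $1$-periodic with $-\lambda\le\psi''\le1-\lambda$. Choose it so that $\psi''$ equals $1-\lambda$ and $-\lambda$ on open sets of relative measure close to $\lambda$ and $1-\lambda$, respectively. Let $\phi\in C_c^\infty(V;[0,1])$ equal $1$ on an open set of almost full measure in $V$. Put $w=\varepsilon^2\phi(x)\psi(x_i/\varepsilon)$ and make the replacements
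\[
S\ \to\ S+(\partial_i^2w)\,G-(G:D^2w)\,e_ie_i^\top,\qquad g\ \to\ g+(M'_{ii}-M''_{ii})\,w .
\]
The increment of $S$ has zero integral and zero double divergence. As $G_{ii}=0$, the new pair $(S,M)$ lies within $O(\varepsilon)$ of the segment. For small $\varepsilon$, the open conditions $S\in\mathcal S$ and $|S:M|<\tr S$ persist. Inside $\{\phi=1\}$ we obtain two cells with the exact states $(S',M')$ and $(S'',M'')$. Their masses are $\sigma'$ and $\sigma''$ up to scalar factors arbitrarily close to $1$, which we suppress.

\emph{Increasing the value.} Take a cell of mass $s(1,1,1)$, and order the coordinates so that $|M_{11}|\ge|M_{22}|\ge|M_{33}|$. Since $\tr M=0$, its value is $2s|M_{11}|$, and $|M_{22}|\ge|M_{11}|/2$. Split it in direction $3$ into the masses $s(0.9,0.1,0.5)$ and $s(0.1,0.9,0.5)$. In any cell the numbers $\sigma_jM_{jj}$ sum to zero. The two new values are therefore at least $1.8s|M_{11}|$ and $1.8s|M_{22}|$.

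Split the first cell in direction $1$ and then in direction $3$, keeping the masses
\[
s(0.9,0.1,0.5)\ \to\ s(0.09,0.09,0.45)\ \to\ s(0.081,0.081,0.081).
\]
The discarded masses are $s(0.81,0.01,0.05)$ and $s(0.009,0.009,0.369)$, with condition numbers $81$ and $41$. Each step multiplies two of the numbers $\sigma_jM_{jj}$ by $0.9$, and hence also the third. Treat the second cell in the same way, in directions $2$ and $3$.

We end with two cells on which $S$ is again a multiple of $I$. Their total value is at least $\frac32(0.9)^3=1.0935$ times the original one. Allowing for the suppressed factors, we gain at least $1.05$. Finitely many rounds, applied to all retained cells, bring the total value above $R$.
\end{proof}

We now work on $\mathbb T=\R^3/\mathbb Z^3$, and $\|\cdot\|$ is the total variation norm. For smooth periodic diffusion matrices between $I/200$ and $4I$, the Krylov--Safonov estimate \cite{KS} gives $|P_tf(x)-P_tf(y)|\le C(|x-y|/\sqrt t)^\varsigma\|f\|_\infty$ with absolute constants $C,\varsigma>0$. So there is an integer $j_0$, depending only on $T$, such that $\|\nu P_{j_0T}\|\le\|\nu\|/2$ for all measures $\nu$ of mass zero on $\mathbb T$. If $\pi$ is the invariant law, it follows that for every law $\nu$,
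\begin{equation}\label{mix}
\|\nu-\pi\|\le2\|\nu P_{j_0T}-\nu\|\le2j_0\|\nu P_T-\nu\| .
\end{equation}

We construct smooth triples $(c^n,h^n,\varrho^n)$ on $\mathbb T$ and radii $r_n\downarrow0$ with the following properties. We have $c^n\in\mathcal S$, $\tr c^n=3$ and $|h^n|\le1$. The function $\varrho^n$ is the invariant probability density of $c^n$. The triple equals $(I,0,1)$ on $U_{r_n}(0)$. Start with $(I,0,1)$ and $r_0=1/4$. Fix a smooth function $u_*$ on $\mathbb T$ that equals $(x_1^2-x_2^2)/2$ on $U_{1/4}(0)$.

\emph{Step $n$.} Apply Lemma \ref{laminate} in a ball $U$ whose closure lies in $U_{r_{n-1}}(0)\setminus\{0\}$. Leave the triple unchanged outside $U$. On $U$ put $\varrho^n=\tr S/3$ and $c^n=S/\varrho^n$. The first two conclusions of the lemma make $\varrho^n$ the invariant probability density. The function $u=u_*+g$ satisfies $|c^n:D^2u|\le C_*$ with an absolute constant $C_*$. On $U$, let $h^n$ be a compactly supported smooth approximation of $D^2u/|D^2u|$, with $|h^n|\le1$. By the last conclusion of the lemma, we can arrange that
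\[
\int_{\mathbb T}\varrho^n\,h^n:D^2u\ \ge\ R_n:=6nj_0(C_*+1)/\sqrt{\Delta_n}.
\]
Let $P^\theta_t$ and $\pi_\theta$ be the semigroup and the invariant law of $c^n+\theta h^n$. Invariance gives
\[
\theta\,\pi_\theta(h^n:D^2u)=(\pi_0-\pi_\theta)(c^n:D^2u).
\]
For $0<\theta\le1/\|D^2u\|_\infty$, this implies $\theta R_n\le(C_*+1)\|\pi_\theta-\pi_0\|$. Choose $N_n\ge n$ so large that $\theta_n=\sqrt{\Delta_n/N_n}$ lies in this range and below $1/200$. Then \eqref{mix} gives
\begin{equation}\label{gap}
\|\pi_0P_T^{\theta_n}-\pi_0P^0_T\|\ge3n/\sqrt{N_n}.
\end{equation}

The triple still equals $(I,0,1)$ near $0$. Take a positive smooth function on $\mathbb T\setminus\{0\}$ that equals $1/|x|$ near $0$. It is $\pi_0$-integrable, and its image under the generator is bounded uniformly in $\theta$. By Dynkin's formula, the probability of visiting $\overline{U_r(0)}$ by time $T$, starting from $\pi_0$, is $O(r)$ uniformly in $\theta$. Choose $r_n\le r_{n-1}/2$ so small that the triple equals $(I,0,1)$ on $U_{r_n}(0)$ and this probability is at most $1/(2\sqrt{N_n})$.

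\emph{The limit.} The triples stabilise locally on $\mathbb T\setminus\{0\}$ to a smooth triple $(c,h,\varrho)$. We have $\int\varrho=1$, because each modification preserves the mass of its ball and these balls are disjoint. Put $c(0)=I$ and $h(0)=0$, extend periodically, and let $\mu_0=\varrho\,dx$ on $[-\frac12,\frac12]^3$. Conditions (A1)--(A4) hold, and weak solutions exist by (F2). On paths that avoid $\overline{U_{r_n}(0)}+\mathbb Z^3$, the law of any solution coincides with that of the $n$th smooth model. These paths have probability at least $1-1/(2\sqrt{N_n})$, so the solution is unique in law.

The same comparison and \eqref{gap} give $\|\mu_T^{\theta_n}-\mu^0_T\|\ge(3n-2)/\sqrt{N_n}\ge n/\sqrt{N_n}$. Hence the probabilities of some Borel set $D_n$ under these two laws differ by at least $n/(2\sqrt{N_n})$. The proportion of particles with $X^i_T\in D_n$ has variance at most $1/(4N_n)$. By Chebyshev's inequality, it yields a test between $\P^0$ and $\P^{\theta_n}$ with both errors at most $4/n^2$. The two sequences are thus asymptotically singular, whereas LAN would make them contiguous.\qed

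\end{document}
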